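\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\centerline{\Large\bf A direct proof of Hunt's hypothesis (H)}
\centerline{\Large\bf for L\'evy processes with a Gaussian part}

\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\quad Hu and Sun showed that a L\'evy process with a
non-degenerate Gaussian part satisfies Hunt's hypothesis (H). They also
characterized (H) when the L\'evy measure is finite outside the range of the
Gaussian covariance. Their proofs rest on the Kanda-Forst theorem. We prove
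both results directly. To obtain (H), we compare the hitting probability of a
compact set from a nearby point with that from the nearest point of the set,
using only Doob's inequality and a shift of the Gaussian variable. This
argument needs no duality, energy, Green function or Fourier analysis. The
remaining assertion of Hu and Sun, that the process and its symmetrization
have the same polar sets, is proved by a short second moment estimate.

\section{Introduction and main results}

A Markov process satisfies Hunt's hypothesis (H) if all its semipolar sets are
polar. Getoor conjectured that L\'evy processes do so apart from very
asymmetric exceptions such as uniform motion; see \cite{HS21} for a survey.
Sun \cite{Su26a} has recently shown that (H) can fail even for a driftless
subordinator with smooth transition densities. The purpose of this note is to
show that, when a full Gaussian part is present, (H) holds for an elementary
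reason.

Let $X$ be a L\'evy process on $\R^n$ with
$Ee^{i\langle z,X_t\rangle}=e^{-t\psi(z)}$, where
$$
\psi(z)=i\langle a,z\rangle+\frac12\langle z,Az\rangle+\int_{\R^n}
\left(1-e^{i\langle z,x\rangle}+i\langle z,x\rangle1_{\{|x|<1\}}\right)\mu(dx).
$$
We call $(a,A,\mu)$ the triplet of $X$. Under $P^x$ the process starts at $x$,
and $P=P^0$. We write $P_tf(x)=E^xf(X_t)$, and $|F|$ is the Lebesgue measure
of a set $F$. Put $\sigma_F=\inf\{t>0:X_t\in F\}$. A nearly Borel set $F$ is
\emph{polar} if $P^x(\sigma_F<\infty)=0$ for all $x$, and \emph{thin} if
$P^x(\sigma_F=0)=0$ for all $x$. The same words apply to subsets of such sets.
A countable union of thin sets is \emph{semipolar}.

We first recall what is known. Kanda \cite{Ka76} and Forst \cite{F75} obtained
(H) for L\'evy processes with bounded continuous transition densities under
the condition
\begin{equation}\label{KF}
|\Im\psi|\le M(1+\Re\psi)\quad\mbox{for some constant }M.
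\end{equation}
Rao \cite{R77} found a shorter proof that requires only resolvent densities.
It establishes the bounded maximum principle, which is equivalent to (H) by
the theory of dual processes \cite[Chapter VI]{BG68}. Silverstein \cite{Si77}
treated the problem through Dirichlet forms. Rao \cite{R88} later weakened
(\ref{KF}) by an energy argument, on which the recent perturbation criterion
of Sun \cite[Proposition 2.1]{Su26b} is based. Hansen and Netuka \cite{HN16}
derived (H) from a local triangle inequality for the Green function.

The two theorems below are due to Hu and Sun \cite[Theorems 1.1 and
1.2]{HS12}. They proved the first by checking (\ref{KF}) and then applying the
density criterion of Hartman and Wintner, the Kanda-Forst theorem, and the
comparison of capacities of Kanda \cite{Ka76} and Hawkes \cite{Ha79}. None of
these results is used here. Let $\tilde X=X-\bar X$, where $\bar X$ is an
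independent copy of $X$.

\begin{thm}\label{thm1}
If $A$ has full rank, then
\begin{itemize}
\item[(i)] (H) holds for $X$;
\item[(ii)] $\psi$ satisfies (\ref{KF});
\item[(iii)] a set is polar for $X$ if and only if it is polar for $\tilde X$.
\end{itemize}
\end{thm}

For the second theorem let $V=\sqrt A\,\R^n$, and let $\mu_1$ be the
restriction of $\mu$ to $\R^n\setminus V$. When $\mu_1$ is finite, put
$b'=-a-\int_{|x|<1}x\,\mu_1(dx)$ and consider the condition

\medskip
\noindent (S)\qquad $\sqrt A\,y=b'$ for some $y\in\R^n$; that is, $b'\in V$.

\begin{thm}\label{thm2}
If $\mu(\R^n\setminus V)<\infty$, then (H), (S) and (\ref{KF}) are equivalent.
\end{thm}

Our proof of (H) comes down to the following statement.

\begin{pro}\label{key}
Let $A$ have full rank. There is an $\varepsilon\in(0,1)$ with the following
property. If $K$ is compact, $\lambda>0$, and
$E^ye^{-\lambda\sigma_K}\le\varepsilon$ for all $y\in K$, then $K$ is polar.
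\end{pro}

The idea is this. From a point at distance $r$ from $K$, the process is
unlikely to reach $K$ by time $t=cr^2$ if $c$ is small. By that time the
Gaussian part has made its law comparable with the law started at the nearest
point of $K$, and from there $K$ is unlikely to be hit. So the discounted
hitting probability is at most $1/2$ near $K$. A path that hits $K$ must first
come arbitrarily close to it, and this forces that probability to be zero.

\begin{rem}
(i) Passing to a nearest point is the classical device behind the
Evans-Vasilesco continuity principle. Hansen and Netuka \cite{HN16}, whose
work is the closest in spirit to ours, apply it to the Green function. They
assume that this function is finite off the diagonal, which can fail in
Theorem \ref{thm1}: for $n\ge4$ and Brownian motion plus Poisson jumps of size
$w\ne0$, it is infinite at $(0,w)$. We apply the device to the semigroup
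instead, through a simple case of Wang's Harnack inequality \cite{W97} (see
\cite{ORW12} for processes with jumps). To our knowledge this route to (H) is
new.

(ii) The other arguments are not new in substance. The proof of Theorem
\ref{thm1}(ii) is that of \cite{HS12}. The proof of Theorem \ref{thm1}(iii) is
the usual energy and second moment method (cf.\ \cite{Ka76,Ha79}), cut down so
that capacities are not needed. For Theorem \ref{thm2} we use the
decomposition and the obstruction to (H) found in \cite{HS12}. That an
independent compound Poisson summand preserves (H) is known in general
\cite[Theorem 3.1]{HS18}; we prove the case we need.
\end{rem}

Section 2 contains two estimates that follow from the L\'evy-It\^o
decomposition, and the basic facts on hitting times that we use. The results
stated above are proved in Section 3.

\section{L\'evy-It\^o decomposition and hitting times}

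\subsection{L\'evy-It\^o decomposition}

Under $P$ we have (see \cite[Section 19]{Sa99})
\begin{equation}\label{LI}
X_t=-at+\sqrt A\,B_t+\int_{|x|<1}x\,\tilde N(t,dx)+\int_{|x|\ge1}x\,N(t,dx).
\end{equation}
Here $B$ is a standard Brownian motion, $N$ is an independent Poisson random
measure with intensity $dt\,\mu(dx)$, and $\tilde N$ is the compensated
measure. In particular, $Z=X-\sqrt A\,B$ is independent of $B$. Both of the
following estimates are well known.

\begin{lem}\label{exit}
There is a $C\ge1$ such that $P(\sup_{s\le t}|X_s|\ge r)\le Ct/r^2$ for all
$t,r\in(0,1]$.
\end{lem}

\begin{proof}
The last term of (\ref{LI}) vanishes on $[0,t]$ outside an event of
probability at most $t\mu(|x|\ge1)$. The two middle terms form a martingale
$L$ with $E|L_t|^2=vt$ for some $v<\infty$. By Doob's inequality,
$E\sup_{s\le t}|L_s-as|^2\le(8v+2|a|^2)t$. Now apply Chebyshev's inequality.
\end{proof}

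\begin{lem}\label{shift}
Let $A$ have full rank and put $\kappa=\|A^{-1}\|$. For measurable
$f:\R^n\to[0,1]$,
$$
(P_tf(x))^2\le e^{\kappa|x-y|^2/t}P_tf(y),\qquad x,y\in\R^n,\ t>0.
$$
\end{lem}

\begin{proof}
Let $h=A^{-1/2}(x-y)$ and $R=\exp(\langle h,B_t\rangle/t-|h|^2/2t)$. Shifting
the Gaussian vector $B_t$ by $h$, with $Z_t$ fixed, gives
$P_tf(x)=E[Rf(y+X_t)]$. Since $ER^2=e^{|h|^2/t}$ and $f^2\le f$, the claim
follows from the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Hitting times}

A L\'evy process is a Hunt process \cite[Section 40]{Sa99}. Besides the strong
Markov property, we need two facts valid for all Hunt processes \cite[Section
I.10]{BG68}.
\begin{itemize}
\item[(a)] A nearly Borel set is polar if all its compact subsets are polar.
This is the inner approximation of hitting times given by Choquet's theorem.
\item[(b)] For compact $K$, let $\tau_j=\inf\{t\ge0:\dist(X_t,K)<1/j\}$. If
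$x\notin K$, then $\tau_j\uparrow\sigma_K$ $P^x$-a.s. This follows from
quasi-left-continuity.
\end{itemize}
By (a), to prove (H) it is enough to show that compact thin sets are polar.

Let $F$ be a Borel set, $\lambda>0$ and $u(x)=E^xe^{-\lambda\sigma_F}$. The
Markov property gives
\begin{equation}\label{exc}
e^{-\lambda t}P_tu(x)=E^x\exp\big(-\lambda\inf\{s>t:X_s\in F\}\big)
\uparrow u(x)\quad\mbox{as }t\downarrow0.
\end{equation}
If $A$ has full rank, then $X_t=\sqrt A\,B_t+Z_t$ has a strictly positive
density for $t>0$. So $P_tu$ is continuous, being the convolution of a bounded
function with an integrable one, and (\ref{exc}) yields:
\begin{itemize}
\item[(c)] If $A$ has full rank, then $u$ is lower semicontinuous, and $F$ is
polar whenever $u=0$ almost everywhere.
\end{itemize}

\section{Proofs of the main results}

\subsection{Proof of Proposition \ref{key}}

Take $\varepsilon=e^{-4\kappa C}/16$, with $C$ and $\kappa$ from Lemmas
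\ref{exit} and \ref{shift}. We may assume $K\ne\emptyset$. Put
$u(x)=E^xe^{-\lambda\sigma_K}$, so that $u\le\varepsilon$ on $K$.

First, we show that
\begin{equation}\label{half}
u(x)\le\tfrac12\quad\mbox{whenever }0<\dist(x,K)\le1.
\end{equation}
Let $y$ be a point of $K$ nearest to $x$, and set $r=|x-y|$ and $t=r^2/(4C)$.
By Lemma \ref{exit}, $P^x(\sigma_K\le t)\le1/4$. By Lemma \ref{shift} and
(\ref{exc}),
$$
\big(e^{-\lambda t}P_tu(x)\big)^2\le e^{4\kappa C}e^{-\lambda t}P_tu(y)
\le e^{4\kappa C}u(y)\le\tfrac1{16}.
$$
Hence $u(x)\le P^x(\sigma_K\le t)+e^{-\lambda t}P_tu(x)\le1/2$.

Second, we show that $X$ does not jump into $K$. For $y\in K$ and $t>0$ we
have $P^y(X_t\in K)\le e^{\lambda t}u(y)\le e^{\lambda t}\varepsilon$.
Integrating over $K$ gives $E|K\cap(K-X_t)|\le e^{\lambda t}\varepsilon|K|$.
As $t\downarrow0$ the left side tends to $|K|$, because translation is
continuous in $L^1$. Thus $|K|=0$. Given $Z$, the jump times of $X$ form a
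fixed countable subset of $(0,\infty)$, and at each of them the position has a
Gaussian density. So, from any starting point, almost surely $X_t\notin K$ at
every jump time $t$.

Finally, let $x\notin K$ and $1/j<\dist(x,K)$, and let $\tau_j$ be as in (b).
On $\{\tau_j<\infty\}$ we have $P^x$-a.s.
$$
\dist(X_{\tau_j},K)\le1/j\le\dist(X_{\tau_j-},K).
$$
The point $X_{\tau_j}$ could therefore lie in $K$ only if $\tau_j$ were a jump
time, and this has just been excluded. So on this event $\tau_j<\sigma_K$ and
(\ref{half}) applies at $X_{\tau_j}$. By the strong Markov property and (b),
$$
u(x)=E^x\big[e^{-\lambda\tau_j}u(X_{\tau_j});\,\tau_j<\infty\big]
\le\tfrac12E^xe^{-\lambda\tau_j}\longrightarrow\tfrac12u(x)
\quad\mbox{as }j\to\infty.
$$
Thus $u=0$ outside the null set $K$, and $K$ is polar by (c). \qed

\subsection{Proof of Theorem \ref{thm1}}

(i) Let $K$ be compact and thin. Then $u_m(x)=E^xe^{-m\sigma_K}\downarrow0$ as
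$m\to\infty$, for every $x$. So $K$ is the union of the sets
$K_m=K\cap\{u_m\le\varepsilon\}$, $m=1,2,\dots$, which are compact by (c).
Since $\sigma_{K_m}\ge\sigma_K$, Proposition \ref{key} applies to $K_m$ with
$\lambda=m$. Every $K_m$ is therefore polar, and so is $K$.

\medskip
\noindent (ii) As $|1-e^{i\theta}+i\theta|\le\theta^2/2$ for real $\theta$,
there is a constant $C_1$ such that
\begin{equation}\label{size}
\frac{|z|^2}{2\kappa}\le\frac12\langle z,Az\rangle\le\Re\psi(z)
\le|\psi(z)|\le C_1(1+|z|^2).
\end{equation}
This implies (\ref{KF}).

\medskip
\noindent (iii) The Gaussian covariance of $\tilde X$ is $2A$. It therefore
suffices to prove that if $X$ and $X'$ are any two L\'evy processes on $\R^n$
with Gaussian covariances of full rank, then every polar set of $X'$ is polar
for $X$. Primes will refer to $X'$. Let $\gamma$ be the standard Gaussian law
on $\R^n$ and $g\le1$ its density. Under the initial law $\gamma$, both $X_t$
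and $X'_t$ have densities bounded by $1$.

By the definition of nearly Borel sets, a polar set of $X'$ lies in a Borel
set that $X'$ a.s.\ does not hit under $P^\gamma$. This Borel set is polar for
$X'$ by (c). In view of (a), it remains to show that a compact set $K$ that is
not polar for $X$ is not polar for $X'$. We may assume $|K|=0$, since
otherwise $P(X'_1\in K)>0$.

Let $U=\int_0^\infty e^{-t}P_t\,dt$. For real $f\in L^1\cap L^2$, Plancherel's
formula gives
$$
\int fUf\,dx=(2\pi)^{-n}\int|\hat f(z)|^2\,
\frac{1+\Re\psi(z)}{|1+\psi(z)|^2}\,dz.
$$
By (\ref{size}), the fraction lies between two positive multiples of
$(1+|z|^2)^{-1}$, and the same holds for $\psi'$. Hence there is a constant
$C_2$, independent of $f$, with
\begin{equation}\label{comp}
\int fU'f\,dx\le C_2\int fUf\,dx.
\end{equation}

By (c), $p=E^\gamma e^{-\sigma_K}>0$. Let $\nu$ be the probability measure
$p^{-1}E^\gamma[e^{-\sigma_K};X_{\sigma_K}\in\cdot\,]$ on $K$. For Borel
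$h\ge0$ the strong Markov property gives
$$
p\int Uh\,d\nu=E^\gamma\int_{\sigma_K}^\infty e^{-t}h(X_t)\,dt\le\int h\,dx.
$$
Since $U$ commutes with translations, the bound $p\int Uh\,d\nu\le\int h\,dx$
holds for every translate of $\nu$, and so for averages of translates. Let
$f_j$ be the density of the convolution of $\nu$ with the uniform law on
$\{|x|<1/j\}$. It is bounded and vanishes where $\dist(\cdot,K)\ge1/j$. Taking
$h=f_j$, we get $\int f_jUf_j\,dx\le1/p$.

Put $W_j=\int_0^1f_j(X'_t)\,dt$. The function $q(y)=\int_0^1Eg(y-X'_t)\,dt$ is
continuous and strictly positive, so it has a minimum $c>0$ on
$\{\dist(\cdot,K)\le1\}$. Thus $E^\gamma W_j=\int f_jq\,dx\ge c$. By the
Markov property and (\ref{comp}),
$$
E^\gamma W_j^2\le2e\int_0^1E^\gamma\big[(f_jU'f_j)(X'_s)\big]ds
\le2e\int f_jU'f_j\,dx\le\frac{2eC_2}{p}.
$$
The Cauchy-Schwarz inequality now gives
$$
P^\gamma(\tau'_j\le1)\ge P^\gamma(W_j>0)\ge\frac{c^2p}{2eC_2}
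\quad\mbox{for all }j.
$$
Since $\gamma(K)=0$, it follows from (b) that $P^\gamma(\sigma'_K\le1)>0$. So
$K$ is not polar for $X'$. \qed

\subsection{Proof of Theorem \ref{thm2}}

Separating the jumps that lie outside $V$ in (\ref{LI}), we write
$$
X_t=b't+Y_t+J_t,\qquad \psi(z)=-i\langle b',z\rangle+\psi_Y(z)+\psi_J(z).
$$
Here $Y$ has triplet $(0,A,\mu|_V)$ and takes its values in $V$, and $J$ is an
independent compound Poisson process with L\'evy measure $\mu_1$. The exponent
$\psi_J$ is bounded. The first jump time $T$ of $J$ is a.s.\ positive and
satisfies $P(T>1)>0$; if $\mu_1=0$, then $J=0$ and $T=\infty$. We show that
(H) and (\ref{KF}) both fail when (S) fails, and both hold when (S) holds.

Suppose that $b'\notin V$. Choose $z\perp V$ with $\langle z,b'\rangle=1$.
Then $\psi(sz)=-is+O(1)$ for real $s$, so (\ref{KF}) fails. Moreover,
$$
\langle z,x+X_t\rangle=\langle z,x\rangle+t,\qquad 0\le t<T.
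$$
From any starting point, the hyperplane $z^\perp$ is thus visited at most once
before $T$, so it is thin. From $x=-b'$ it is hit at time $1$ on $\{T>1\}$, so
it is not polar. Hence (H) fails.

Suppose that $b'\in V$. If $V=\{0\}$, then $X=J$, the exponent is bounded and
only the empty set is thin, so (\ref{KF}) and (H) hold. Otherwise
$Y'_t=b't+Y_t$ is a L\'evy process on the Euclidean space $V$ whose Gaussian
covariance has full rank there, and Theorem \ref{thm1} applies to it. Its
exponent at $z\in\R^n$ depends only on the orthogonal projection of $z$ onto
$V$, and differs from $\psi(z)$ by the bounded function $\psi_J$. So
(\ref{KF}) holds.

To prove (H), let $K$ be compact and thin for $X$. Since $X=Y'$ on $[0,T)$,
each of the sets $(K-x)\cap V$ is thin for $Y'$, and hence polar for $Y'$.
Consequently
$$
P(x+Y'_t\in K\mbox{ for some }t>0)=0,\qquad x\in\R^n.
$$
The successive values $S_0=0,S_1,\dots$ of $J$ are independent of $Y'$.
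Conditioning on them, we obtain for every $x$
$$
P^x(\sigma_K<\infty)\le\sum_kP(x+S_k+Y'_t\in K\mbox{ for some }t>0)=0.
$$
Thus $K$ is polar, and (H) holds. \qed

\end{document}
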